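\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Recurrence formulas to count maps with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit recurrence formula for rooted orientable maps counted by edges and genus, with an arbitrary weight for each face degree, odd degrees included. It contains the Carrell--Chapuy formula. When the allowed degrees form an eventually periodic set, it reduces to a finite system of quadratic recurrences with polynomial coefficients.

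We prove that this is the exact range of such formulas: the series counting maps with face degrees in a set $\Delta$ by edges, vertices and faces obeys a recurrence of this kind, or equivalently an algebraic differential equation, if and only if $\Delta$ is eventually periodic. The same equivalence holds for non-oriented maps and for constellations. We also extend Louf's formula for prescribed degrees to non-bipartite maps.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a \emph{map} we mean a cellular embedding of a connected multigraph in a closed surface, up to homeomorphism. Surfaces are oriented unless stated otherwise, and a map is \emph{rooted} by choosing a corner. A \emph{non-oriented} map lives on any closed surface, orientable or not, and is rooted at an oriented corner. The \emph{degree} of a face is its number of corners.

Carrell and Chapuy~\cite{CC} counted rooted maps by edges, faces and genus with a quadratic recurrence having polynomial coefficients, and left open which other families can be counted in this way. Recurrences with polynomial coefficients are also known for triangulations~\cite{GJ}, for bipartite maps~\cite{KZ}, for the non-oriented versions of these three families~\cite{BCD}, and, by recent work of Bonzom~\cite{Bon}, for bipartite maps with bounded face degrees. We settle the question for every set of allowed face degrees.

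Let $u,\eps,p_1,p_2,\dots$ be indeterminates. For $n\ge1$ let
$$
M_n=\sum_{\mathfrak m}u^{\#\text{vertices}}\,\eps^{2\cdot\text{genus}}\prod_{f\text{ face}}p_{\deg f},
$$
the sum being over rooted maps with $n$ edges. On polynomials in an extra variable $z$, define a linear form by $\la1\ra=0$ and $\la z^k\ra=p_k$ for $k\ge1$. A bar denotes the substitution $\eps\mapsto-\eps$. Our main formula is the following.

\begin{theorem}\label{thm:main}
Define polynomials $A_n,B_n$ in $z$ by $A_0=1$, $B_0=0$ and, for $n\geq1$,
\begin{align*}
B_n&=z^2\sum_{i+j+k=n-1}r_iA_j\bar A_k-\sum_{i+j=n}B_iB_j,\\
A_n&=2B_n+(2n-1)\eps z^2A_{n-1}+\sum_{i+j=n-1}\Big(z\la zA_i\ra(\mathbf 1_{j=0}+2B_j)+z^2\la A_i-2B_i\ra A_j\Big),
\end{align*}
where $r_i=u\mathbf 1_{i=0}+\la B_i\ra$. Then for $n\ge1$,
$$
(n+1)M_n=\sum_{i+j=n}r_i\Big(u\mathbf 1_{j=0}+\big\la\tfrac12(A_j+\bar A_j)-B_j\big\ra\Big)+\sum_{i+j+k=n-1}r_i\la zA_j\ra\la z\bar A_k\ra .
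$$
\end{theorem}

For instance $M_1=up_1^2+u^2p_2$ and $M_2=2up_1^2p_2+4u^2p_1p_3+u^2p_2^2+(2u^3+u\eps^2)p_4$. To count maps of genus at most $g$ one may work modulo $\eps^{2g+1}$.

These formulas use only ring operations and the form $\la\cdot\ra$. They can therefore be reduced modulo any ideal on which this form vanishes. If faces have degree at most $d$, we may work modulo $z^{d+1}$. If $p_{k+\ell}=p_k$ for all $k\ge d\geq 1$, we may work modulo $z^d(z^\ell-1)$. In both cases a fixed number of sequences remain, and $M_n$ is obtained in $O(n^2)$ operations on polynomials in the weights. When all the $p_k$ are equal, we recover the main theorem of~\cite{CC} (Section~\ref{sec:CC}).

Let $\KK$ be a field of characteristic zero. We say that $\sum f_nt^n\in\KK[[t]]$ \emph{admits a quadratic recurrence} if $f_n$ is the first coordinate of a vector $Y_n$, of fixed dimension, such that for all large $n$
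\begin{equation}\label{eq:quad}
\pi(n)\,Y_n=\mathcal L(n)\,Y_{n-1}+\sum_{\substack{i+j=n\\ i,j\ge1}}\mathcal Q(i,j)(Y_i,Y_j).
\end{equation}
Here $\pi$ is a nonzero polynomial, and the linear map $\mathcal L(n)$ and the bilinear map $\mathcal Q(i,j)$ depend polynomially on $n$ and $(i,j)$. The formula of~\cite{CC} has this shape, with $Y_n=(f_n,f_{n-1})$. A series is \emph{D-algebraic} if it satisfies a nontrivial polynomial differential equation with coefficients in $\KK[t]$.

A rooted \emph{$m$-constellation} of size $n$ is a transitive tuple $(\sigma,\pi_1,\dots,\pi_m)$ in $S_n$ with product $1$, up to relabellings that fix the element $1$. Its faces are the cycles of $\sigma$, their degrees being their lengths. Its vertices of colour $a$ are the cycles of $\pi_a$. For $m=2$ these are bipartite maps, with face degrees halved.

\begin{theorem}\label{thm:iff}
Let $\Delta$ be a set of positive integers, and consider one of the following families: \emph{(a)} rooted maps, \emph{(b)} rooted non-oriented maps, \emph{(c)} rooted $m$-constellations, for a fixed $m\ge2$. Let $f(t)$ count by size the members of the family whose face degrees lie in $\Delta$, with a weight $x$ per face and $u$ per vertex (one weight $u_a$ per colour in case \emph{(c)}). Over the field of rational functions in the weights, the following are equivalent:
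\begin{itemize}
\item[(i)] $\Delta$ is eventually periodic (finite sets included);
\item[(ii)] $f$ admits a quadratic recurrence;
\item[(iii)] $f$ is D-algebraic.
\end{itemize}
\end{theorem}

By Euler's relation, $f$ also records the genus. Thus there is a recurrence for $k$-angulations for every $k$, and for maps whose faces all have odd degree, but there is none for maps whose faces have prime degree.

The existence statement in case (c) comes from a result about the full Goulden--Jackson series, which controls two degree distributions. Let
$$
H(t)=\sum_{n\ge1}\frac{t^n}{(n-1)!}\sum_{\sigma\gamma\pi_1\cdots\pi_m=1}\ \prod_{c\in\sigma}p_{|c|}\prod_{c\in\gamma}q_{|c|}\prod_{a=1}^mu_a^{\#\text{cycles of }\pi_a},
$$
where the inner sum is over transitive tuples in $S_n$ and $c$ runs over cycles. Constellations correspond to $q_k=\mathbf 1_{k=1}$. The case $m=1$ counts bipartite maps by the degrees of their black and their white vertices.

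\begin{theorem}\label{thm:two}
Let $m\geq1$ and let the $p_k,q_k,u_a$ lie in $\KK$. If $\sum p_kz^k$ and $\sum q_kz^k$ are rational functions, then $H$ admits a quadratic recurrence.
\end{theorem}

An explicit system is given in Proposition~\ref{prop:matrix}. The family treated in~\cite{Bon} is the case $m=2$, $q_k=\mathbf 1_{k=1}$, with finitely many nonzero $p_k$.

Finally, if shifts of the vertex weight are allowed, three sequences suffice whatever the degrees. For a partition $\lambda$, let $M_\lambda(u)$ count by vertices the rooted maps with face degrees $\lambda$. Let $L_\lambda(u)$ and $R_\lambda(u)$ count by vertices the unrooted maps having respectively one and two numbered faces of degree $1$, the other faces having degrees $\lambda$. Set $M_\emptyset=u^2$, and write $X^\pm=X(u\pm1)$. The next result does for all maps what Louf's formula~\cite[Theorem~1]{Louf} does for bipartite ones.

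\begin{theorem}\label{thm:prescribed}
With sums over ordered pairs of partitions such that $\alpha\cup\beta=\lambda$,
\begin{align*}
(|\lambda|+1)L_\lambda&=\sum R_\alpha\,(L_\beta^+-L_\beta^-),\\
(|\lambda|+2)R_\lambda&=\sum R_\alpha\,(M_\beta^+-2M_\beta+M_\beta^-),\\
M_\lambda^+-M_\lambda&=R_\lambda^++R_\lambda+\sum(L_\alpha^+-L_\alpha)(L_\beta^+-L_\beta).
\end{align*}
These relations determine all the polynomials recursively from $M_\emptyset=u^2$, $L_\emptyset=0$, $R_\emptyset=u$ and $[u^{k+1}]M_{(2k)}=[u^{k+1}]L_{(2k+1)}=\frac1{k+1}\binom{2k}k$.
\end{theorem}

Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:prescribed}. Section~\ref{sec:finite} proves Theorem~\ref{thm:two} and the implications (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii) of Theorem~\ref{thm:iff}, and Section~\ref{sec:converse} proves (iii)$\Rightarrow$(i). Section~\ref{sec:discussion} discusses earlier work and the origin of our tools. Throughout, $D=t\frac{d}{dt}$ and $M=\sum_{n\ge1}M_nt^n$.

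\section{Proof of the main formula}\label{sec:main}

\subsection{Maps and orthogonal polynomials}
We set $\eps=1$ for now. Let $V(y)=\sum_kp_ky^k/k$, let $Y$ be a centred Gaussian variable of variance $t$, and put
$$
\mu(f)=\sqrt t\;\mathbb E\big[f(Y)e^{V(Y)}\big],
$$
which is a formal series because $\mathbb E\,Y^{2n}=(2n-1)!!\,t^n$. Let $\partial=2tD$ and $U(y)=y/t-V'(y)$, where a prime means $d/dy$. The formula for the moments gives
\begin{equation}\label{eq:rules}
\partial\mu(f)=\mu(\partial f+y^2f),\qquad \mu(f')=\mu(Uf).
\end{equation}
We use the classical expansion of the Hermitian matrix integral~\cite{BIZ}, \cite[Chapter~3]{LZ}: for each integer $N\ge1$, with a nonzero constant factor,
\begin{equation}\label{eq:wick}
Z_N:=\det\big(\mu(y^{i+j})\big)_{0\le i,j<N}=\mathrm{const}\cdot t^{N^2/2}\exp\sum_{n\ge1}\frac{M_nt^n}{2n}\Big|_{u=N}.
\end{equation}
In particular $\partial\log Z_N=t(N^2+M)$. Since $Z_N$ is invertible, $\mu$ has monic orthogonal polynomials $P_N$, with $\eta_N:=\mu(P_N^2)=Z_{N+1}/Z_N$ and
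$$
yP_N=P_{N+1}+S_NP_N+R_NP_{N-1},\qquad R_N=\eta_N/\eta_{N-1}.
$$
Fix $N\ge2$ and define
$$
a_k=\frac{\mu(y^kP_N^2)}{\eta_N},\qquad c_k=\frac{\mu(y^kP_{N-1}^2)}{\eta_{N-1}},\qquad e_k=\frac{\mu(y^kP_NP_{N-1})}{\eta_{N-1}}.
$$
Thus $a_1=S_N$, $c_1=S_{N-1}$, $e_0=0$, $e_1=R_N$ and $a_2=R_{N+1}+R_N+S_N^2$. Rescaling $y$ by $\sqrt t$ shows that $a_k,c_k,e_k$ are $O(t^{k/2})$. Hence
$$
A=\sum a_kz^k,\qquad C=\sum c_kz^k,\qquad B=\sum e_kz^{k+1}
$$
are power series in $t$ with coefficients polynomial in $z$, and their constant terms are $1,1,0$.

\begin{lemma}\label{lem:op}
For $k\ge0$ we have
\begin{align}
a_{k+2}&=(\partial+a_2-2e_1)a_k+2e_{k+1}+2a_1e_k,\label{eq:a}\\
c_{k+2}&=(-\partial+c_2-2e_1)c_k+2e_{k+1}+2c_1e_k.\label{eq:c}
\end{align}
Moreover
\begin{align}
B+B^2&=z^2e_1AC,\label{eq:b}\\
\partial^2\log Z_N&=e_1(a_2+c_2-2e_1+2a_1c_1).\label{eq:z}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:a} and \eqref{eq:c}]
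Apply $\partial$ to the orthogonality relations. By~\eqref{eq:rules}, $\partial\log\eta_N=a_2$, and $-\partial P_N$ is the projection of $y^2P_N$ on polynomials of degree less than $N$:
\begin{equation}\label{eq:dP}
\partial P_N=-R_N(S_N+S_{N-1})P_{N-1}-R_NR_{N-1}P_{N-2}.
\end{equation}
Likewise $\partial P_{N-1}=-y^2P_{N-1}+P_{N+1}+(a_1+c_1)P_N+c_2P_{N-1}$. Eliminating $P_{N-2}$ and $P_{N+1}$ with the three-term relation gives
$$
\partial P_N=e_1P_N-e_1(y+a_1)P_{N-1},\qquad
\partial P_{N-1}=(y+c_1)P_N+(c_2-e_1-y^2)P_{N-1}.
$$
Now apply $\partial$ to the definitions of $a_k$ and $c_k$, and use~\eqref{eq:rules}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:b}]
Put $I_j=\mu\big(P_j/(1-zy)\big)$ and $P_j^\circ=P_j(1/z)$. The quotient $(P_j-P_j^\circ)/(1-zy)$ is a polynomial in $y$ of degree $j-1$ with leading coefficient $-1/z$. By orthogonality,
$$
\eta_NA=P_N^\circ I_N,\qquad \eta_{N-1}C=P_{N-1}^\circ I_{N-1},\qquad
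\eta_{N-1}\frac Bz=P_{N-1}^\circ I_N=P_N^\circ I_{N-1}-\frac{\eta_{N-1}}z .
$$
Compute $P_N^\circ P_{N-1}^\circ I_NI_{N-1}$ in the two possible ways.
\end{proof}

\begin{proof}[Proof of \eqref{eq:z}]
Let $w_{ij}=\mu(y^2P_iP_j)^2/(\eta_i\eta_j)$. Differentiating $\partial\log\eta_i=\mu(y^2P_i^2)/\eta_i$ gives $\partial^2\log\eta_i=\sum_{j>i}w_{ij}-\sum_{j<i}w_{ij}$. Summing over $i<N$ leaves
$$
\sum_{i<N\le j}w_{ij}=R_N\big((S_N+S_{N-1})^2+R_{N+1}+R_{N-1}\big),
$$
which is the right-hand side of~\eqref{eq:z}.
\end{proof}

\subsection{Closing the system}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the second rule in~\eqref{eq:rules} to $P_N^2$, $yP_N^2$, $P_{N-1}^2$, $yP_{N-1}^2$ and $P_NP_{N-1}$. We get
\begin{gather*}
a_1=t\la zA\ra,\qquad a_2=t(2N+1+\la A\ra),\\
c_1=t\la zC\ra,\qquad c_2=t(2N-1+\la C\ra),\qquad e_1=t(N+\la B\ra).
\end{gather*}
Substitute these in Lemma~\ref{lem:op}, and sum \eqref{eq:a} and \eqref{eq:c} against $z^{k+2}$. With $r=u+\la B\ra$ we obtain, for $u=N$ and $\eps=1$,
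\begin{equation}\label{eq:system}
\begin{aligned}
B+B^2&=tz^2rAC,\\
A&=(1+tz\la zA\ra)(1+2B)+tz^2\big(\la A-2B\ra+\eps(2D+1)\big)A,\\
C&=(1+tz\la zC\ra)(1+2B)+tz^2\big(\la C-2B\ra-\eps(2D+1)\big)C,\\
(D+1)(u^2+M)&=r\big(u+\la\tfrac12(A+C)-B\ra+t\la zA\ra\la zC\ra\big).
\end{aligned}
\end{equation}
The first three equations have a unique power series solution with $B=O(t)$, and its coefficients are polynomials in $u$. The last equation holds for every integer $u\ge2$, hence identically.

The substitution $(u,p_k,t)\mapsto(u/\eps,p_k/\eps,t\eps)$ multiplies the weight of a map of genus $g$ by $\eps^{2g-2}$, and it yields~\eqref{eq:system} for general $\eps$. By uniqueness $C=\bar A$. Extracting the coefficient of $t^n$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Let $L(N)$ and $R(N)$ be the first and second derivatives of $\log Z_N$ with respect to $p_1$. By~\eqref{eq:wick} they are the generating functions of the $L_\lambda(N)$ and the $R_\lambda(N)$, with $t$ marking edges. Differentiating $\mu$ in $p_1$ inserts a factor $y$. As above, this gives $\partial_{p_1}\log\eta_N=S_N$ and $\partial_{p_1}P_N=-R_NP_{N-1}$. Therefore $L(N)=\sum_{i<N}S_i=-[y^{N-1}]P_N$ and $R(N)=R_N$.

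The three relations are now the coefficients of $\prod_ip_{\lambda_i}$ in
$$
\partial L(N)=R_N(S_N+S_{N-1}),\qquad \partial R_N=R_N\,\partial\log\frac{Z_{N+1}Z_{N-1}}{Z_N^2},\qquad \partial\log\frac{Z_{N+1}}{Z_N}=a_2,
$$
where the first identity comes from~\eqref{eq:dP}.

To solve them, proceed by induction on $|\lambda|$ and, for fixed $\lambda$, by decreasing powers of $u$. If $|\lambda|$ is odd, only $L_\lambda$ is nonzero, and the first relation gives $(|\lambda|+1-2v)[u^v]L_\lambda$ in terms of known quantities. If $|\lambda|$ is even, put $\mathsf m=[u^v]M_\lambda$ and $\mathsf r=[u^{v-1}]R_\lambda$ for $v\ge1$. The other two relations give $|\lambda|\mathsf r-v(v-1)\mathsf m$ and $v\mathsf m-2\mathsf r$, hence $v(|\lambda|+2-2v)\mathsf m$. By Euler's relation, when one of these factors vanishes the maps counted are plane trees, or plane trees with one loop added in a corner. The initial conditions cover these cases.
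\end{proof}

\subsection{The Carrell--Chapuy formula}\label{sec:CC}
Set $p_k=x$ for all $k$, evaluate at $z=1$, and write $\delta=t(2D+1)$, $Q=ux+M$. Then $r=u+xB$ and \eqref{eq:system} becomes
\begin{gather*}
\eps\delta A=A-1-2B-txA^2,\qquad -\eps\delta C=C-1-2B-txC^2,\\
B+B^2=trAC,\qquad (D+1)Q=\tfrac12xr(A+C).
\end{gather*}
The first line gives $2\eps D(tAC)=(A-C)(1+2B-txAC)$. Differentiating the third equation then gives $2\eps DB=r(A-C)$. It follows that
$$
\eps\delta\big(r(A+C)\big)=r(A-C),\qquad
\eps\delta\big(r(A-C)\big)=r(A+C)-2r(1+2B)-2x(B+B^2).
$$
Since $D\delta=\delta(D+1)$, the first identity shows that $\delta Q=xB$. The second then reads
$$
(D+1)Q=ux+2(u+x)\,\delta Q+3(\delta Q)^2+\eps^2\delta D\delta Q ,
$$
whose coefficient of $t^n\eps^{2g}$ at $u=1$ is \cite[Theorem~2]{CC}.

\section{Recurrences of finite size}\label{sec:finite}

\subsection{Recurrences and differential equations}
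We use freely that D-algebraic elements form a differential field, and that an element D-algebraic over such elements is itself D-algebraic. The next lemma combines standard arguments~\cite{Hur,Joh} and gives (ii)$\Leftrightarrow$(iii).

\begin{lemma}\label{lem:dalg}
A series $f\in\KK[[t]]$ admits a quadratic recurrence if and only if it is D-algebraic.
\end{lemma}

\begin{proof}
Assume~\eqref{eq:quad}. Let $\FF$ be the differential field generated over $\KK(t)$ by the coordinates $y_i$ of $\sum_{n\ge1}Y_nt^n$. The space of K\"ahler differentials of $\FF/\KK(t)$ is a left module over the principal skew polynomial ring $\FF[D]$, generated by the $dy_i$. Relation~\eqref{eq:quad} is a system of differential equations for the $y_i$. Linearizing it shows that the vector $(dy_i)$ is annihilated by a square matrix of operators of the form $\pi(D)I+O(t)$. The rows of this matrix are independent over $\FF[D]$, as one sees at the lowest order in $t$. The module is therefore torsion, hence of finite dimension over $\FF$. This dimension is the transcendence degree of $\FF/\KK(t)$, so every $y_i$ is D-algebraic.

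Conversely, let $E(t,f,Df,\dots,D^sf)=0$, with $E$ of minimal order and then of minimal degree. Let $E_j(f)$ be the partial derivative of $E$ in the argument $D^jf$, evaluated at $f$. By minimality
\begin{equation}\label{eq:lin}
\sum_jE_j(f)D^j=\sum_{i,j}\alpha_{ij}t^iD^j\neq0 .
\end{equation}
Write this operator as $t^{K-1}(\pi(D)+O(t))$ with $\pi\ne0$, and write $f=f_K+t^Kg$ with $\deg f_K<K$. Expanding $E$ at $f_K$ and dividing by $t^{2K-1}$ gives
$$
\pi(D+K)g=\mathrm{const}+t\,\Psi(t,g,\dots,D^sg)
$$
for a polynomial $\Psi$. Take as unknown series $f$ and all nonconstant monomials in $t,g,\dots,D^sg$ up to a large enough degree. Each monomial of degree at least $2$ is a product of two smaller ones, and $f$ agrees eventually with $t^Kg$. Extracting coefficients, by increasing degree of the monomials, gives~\eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of \emph{(i)$\Rightarrow$(ii)} in case \emph{(a)}]
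Let $\eps=1$ and $p_k=x\mathbf 1_{k\in\Delta}$, let $\ell$ be an eventual period of $\Delta$, and reduce~\eqref{eq:system} modulo $z^d(z^\ell-1)$ with $d$ large. Add $rA$ as an unknown, so that every product has two factors. Let $Y_n$ list the coordinates of the coefficients of $t^n$ and $t^{n-1}$ in $M,A,B,C,rA$. Solving in the order $B,A,C,rA,M$ gives~\eqref{eq:quad}.
\end{proof}

By Lemma~\ref{lem:dalg}, all coordinates of $A,B,C$ modulo $z^d(z^\ell-1)$ are D-algebraic, for every large $d$. We shall need this in Section~\ref{sec:nonor}.

\subsection{Constellations}
Let $G(z)=\prod_a(u_a+z)$. It is classical (see \cite[Section~3]{GJ}) that $H=D\log\tau$, where
\begin{equation}\label{eq:tau}
\tau=\sum_\lambda t^{|\lambda|}s_\lambda(p)s_\lambda(q)\prod_{\square\in\lambda}G(\mathrm{content}(\square))
\end{equation}
and Schur functions are written in terms of power sums.

We may assume that $p$ and $q$ are nonzero. By rationality $p_k=b_pC_p^{k-1}c_p$, for a row $b_p$, a square matrix $C_p$ and a column $c_p$, which we take of minimal size $d_p$. We do the same for $q$. Put $\Gamma_p(z)=C_p+c_pb_p/z$, define $\Gamma_q$ likewise, and let
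\begin{gather*}
\kappa(z)=z\det\Gamma_q(z),\qquad\Theta(z)=z\adj\Gamma_q(z),\\
\Lambda_0(z)=\diag\big(t\kappa(z)G(z)\Gamma_p(z),\,\Theta(z)\big),\qquad\sJ=\diag(I_{d_p},0_{d_q}).
\end{gather*}
Both $\kappa$ and $\Theta$ are polynomials of degree at most $1$, and $\Gamma_q\Theta=\Theta\Gamma_q=\kappa I$. We have $\kappa(z)=z\det C_q+b_q\adj(C_q)c_q$. This is not the zero polynomial: otherwise the numerator and denominator of $b_q\adj(w-C_q)c_q/\det(w-C_q)$ would both vanish at $w=0$, contradicting minimality. Let $\theta=\sqrt t$.

\begin{proposition}\label{prop:matrix}
There are a matrix series $\Phi(z)=I+\sum_{k\ge1}\Phi_kz^{-k}$ and a matrix polynomial $\Lambda(z)$ of degree at most $m+1$, with coefficients in $\KK[[\theta]]$ and $\Phi_k=O(\theta)$, such that
\begin{align}
H&=-\tr(\sJ\Phi_1),\label{eq:m1}\\
D\Phi_k&=[\sJ,\Phi_{k+1}]-[\sJ,\Phi_1]\Phi_k\qquad(k\ge1),\label{eq:m2}\\
\Phi(z+\tfrac12)\Lambda_0(z)&=\Lambda(z)\Phi(z-\tfrac12).\label{eq:m3}
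\end{align}
\end{proposition}

We first construct $\Phi$. For $i,j\ge0$ let
\begin{align*}
f_i&=\Gamma_p(i)\cdots\Gamma_p(1)c_p,& g_j&=b_p\Gamma_p(-1)\cdots\Gamma_p(-j),\\
\tilde f_i&=b_q\Gamma_q(1)\cdots\Gamma_q(i),& \tilde g_j&=\Gamma_q(-j)\cdots\Gamma_q(-1)c_q .
\end{align*}
Newton's identities give $f_i=\sum_kh_{i-k}(p)C_p^kc_p$ and $g_j=\sum_kh_{j-k}(-p)b_pC_p^k$, where the $h_k$ are the complete symmetric functions. Hook Schur functions satisfy \cite[I.3]{Mac}
$$
1+(v-w)\sum_{i,j}(-1)^js_{(i|j)}(p)v^iw^j=\exp\sum_kp_k\frac{v^k-w^k}k .
$$
Applying $v\partial_v+w\partial_w$ and dividing by $v-w$ gives the first of the following identities, and the second is its transpose for $q$:
\begin{equation}\label{eq:hook}
g_jf_i=(-1)^j(i+j+1)s_{(i|j)}(p),\qquad \tilde f_i\tilde g_j=(-1)^j(i+j+1)s_{(i|j)}(q).
\end{equation}
Let $\rho_i=\theta^{2i+1}G(1)\cdots G(i)$ and $\tilde\rho_j=\theta^{2j+1}G(0)G(-1)\cdots G(-j)$. Define
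$$
\sN_{i+1/2}=\begin{pmatrix}0&\rho_if_i\tilde f_i\\0&0\end{pmatrix},\qquad
\sN_{-j-1/2}=\begin{pmatrix}0&0\\ \tilde\rho_j\tilde g_jg_j&0\end{pmatrix},
$$
$$
\Phi(z)=I+\sum_{k\ge1}\ \sum_{\xi_1,\dots,\xi_k}\frac{\sN_{\xi_1}\cdots\sN_{\xi_k}}{(\xi_2-\xi_1)\cdots(\xi_k-\xi_{k-1})(z-\xi_k)},
$$
where the $\xi_i\in\mathbb Z+\frac12$ have alternating signs. The coefficient of each power of $\theta$ is rational in $z$, and statements about poles are meant coefficientwise.

We have $\sN_\xi\sN_{\xi'}=0$ when $\xi\xi'>0$. Hence the residue of $\Phi$ at $\xi$ is the value at $\xi$ of its regular part, multiplied on the right by $\sN_\xi$. Consequently
\begin{equation}\label{eq:local}
\Phi(z)=\widehat\Phi_\xi(z)\,\mathsf E_\xi(z),\qquad \mathsf E_\xi(z)=I+\frac{\sN_\xi}{z-\xi},
\end{equation}
where $\widehat\Phi_\xi=I+O(\theta)$ and its inverse have no pole at $\xi$.

\begin{proof}[Proof of \eqref{eq:m1}]
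Let $\mathsf X_{ij}=(-1)^j\rho_i\tilde\rho_js_{(i|j)}(q)$ and $\mathsf Y_{ji}=(-1)^js_{(i|j)}(p)$. The formulas of Giambelli and Cauchy--Binet turn~\eqref{eq:tau} into $\tau=\det(I+\mathsf{XY})$.

Only sequences with $\xi_1>0$ and even length $k=2l$ contribute to $\tr(\sJ\Phi_1)$. By~\eqref{eq:hook}, such a sequence contributes $(-1)^l(\xi_1-\xi_{2l})$ times the corresponding term of $\tr(\mathsf{XY})^l$. By cyclic symmetry we may replace $\xi_1-\xi_{2l}$ by $\frac1l\sum_i|\xi_i|$, and $\sum_i|\xi_i|$ is the degree in $t$ of the term. So $\tr(\sJ\Phi_1)=\sum_l\frac{(-1)^l}lD\tr(\mathsf{XY})^l=-D\log\tau$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:m2}]
Since $D\sN_\xi=\xi[\sJ,\sN_\xi]$, we have $(D\mathsf E_\xi+z\mathsf E_\xi\sJ)\mathsf E_\xi^{-1}=z\sJ-[\sJ,\sN_\xi]$. By~\eqref{eq:local}, $(D\Phi+z\Phi\sJ)\Phi^{-1}$ has no finite pole. It therefore equals its polynomial part $z\sJ-[\sJ,\Phi_1]$, which is~\eqref{eq:m2}.
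\end{proof}

\begin{proof}[Proof of \eqref{eq:m3}]
We must show that $\Phi(z+\frac12)\Lambda_0(z)\Phi(z-\frac12)^{-1}$, which is $O(z^{m+1})$ at infinity, has no pole at any integer $n$. By~\eqref{eq:local} it suffices to consider
$$
\Big(I+\frac{\sN_{n+1/2}}{z-n}\Big)\Lambda_0(z)\Big(I-\frac{\sN_{n-1/2}}{z-n}\Big).
$$
For $n\ne0$, the term containing both matrices $\sN$ vanishes by their block form. The residue is $\sN_{n+1/2}\Lambda_0(n)-\Lambda_0(n)\sN_{n-1/2}$, which is zero by the definitions and $\Gamma_q\Theta=\Theta\Gamma_q=\kappa I$.

For $n=0$, Cramer's rule gives $b_q\Theta(z)=zb_q\adj C_q$ and $\Theta(z)c_q=z\adj(C_q)c_q$. So only the upper left block can have a pole. This block is $t\kappa(z)G(z)\Gamma_p(z)-t\kappa(0)G(0)c_pb_p/z$, and it is regular at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We take $\Phi_1,\dots,\Phi_{m+2}$ and $\Lambda$ as unknowns. The coefficients of $z^{m+1},\dots,z^{-1}$ in~\eqref{eq:m3} involve no others. Let $n\geq3$ and $X_k=[\theta^n]\Phi_k$, with blocks $X_k^{ab}$. We write $\equiv$ for equality up to linear and convolution terms in the coefficients of order less than $n$.

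The diagonal blocks of~\eqref{eq:m2} give $X_k^{11}\equiv0$ and $X_k^{22}\equiv0$ for $k\le m+2$. The other blocks give $X_{k+1}^{12}\equiv\frac n2X_k^{12}$ and $X_{k+1}^{21}\equiv-\frac n2X_k^{21}$ for $k\le m+1$. Modulo $\theta$ we have $\Lambda=\Lambda_0=\diag(0,\Theta)$. The coefficient of $\theta^nz^{-1}$ in~\eqref{eq:m3} thus gives
$$
X_1^{12}\,\Theta\big(\tfrac{n-1}2\big)\equiv0,\qquad\Theta\big(\tfrac{1-n}2\big)X_1^{21}\equiv0 .
$$
As $\Theta^{-1}=\Gamma_q/\kappa$, this determines the $X_k$ for all but at most one value of $n$. The nonnegative powers of $z$ in~\eqref{eq:m3} then determine $[\theta^n]\Lambda$.

Including the previous term among the coordinates, we have a quadratic recurrence in the variable $\theta$. By~\eqref{eq:m1} and Lemma~\ref{lem:dalg}, $H$ is D-algebraic in $\theta$, hence in $t$. It therefore admits a quadratic recurrence in $t$ as well.
\end{proof}

Taking $p_k=x\mathbf 1_{k\in\Delta}$ and $q_k=\mathbf 1_{k=1}$ proves (i)$\Rightarrow$(ii) in case (c).

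\subsection{Non-oriented maps}\label{sec:nonor}
Let $\widetilde M(t,p,u)$ be the analogue of $M$ for rooted non-oriented maps, with $\eps=1$. Let $\omega(f,g)=\mu(fg'-f'g)$, let $N$ be even, and put $\Omega_N=\det(\omega(y^i,y^j))_{0\le i,j<N}$. By de Bruijn's formula~\cite{dB}, $\Omega_N$ is a nonzero constant times the square of the integral of $\prod_{i<j}(y_i-y_j)^4$ against $N/2$ copies of $\mu$. This is the eigenvalue form of the quaternionic matrix integral. Its logarithm was expanded by Mulase and Waldron~\cite[Section~1]{MW} as a sum over non-oriented maps. In our notation their formula reads
\begin{equation}\label{eq:MW}
\partial\log\Omega_N=t\big(N(N-1)+\widetilde M(-t,-p,-N)\big).
\end{equation}

Let $p_k=x\mathbf 1_{k\in\Delta}$, let $\ell$ be an eventual period of $\Delta$, and put $\phi=1-y^\ell$. Then $\phi U$ is a polynomial in $y$. Its degree $k$ exceeds $\ell$, because of the term $y/t$ in $U$.

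From now on all objects are families indexed by the even integer $N$, and two families are identified if they agree for large $N$. The fraction field of $\QQ[x,u][[t]]$ embeds in the ring of scalar families by $u=N$. Let $\FF$ be its subfield of elements that are D-algebraic over $\QQ(x,u)$. By case (a), $\FF$ contains $M$, all the $R_{N+j}$ and $S_{N+j}$, and the sums $\sum_{l\ge0}a_{i+l\ell}$, $\sum_{l\ge0}c_{i+l\ell}$, $\sum_{l\ge0}e_{i+l\ell}$. Define
$$
\mathcal W_0=\operatorname{span}_\FF(P_{N+j})_{j\in\mathbb Z}=\FF[y]P_N+\FF[y]P_{N-1},\qquad\mathcal W=\phi^{-1}\mathcal W_0 .
$$
Both spaces are stable under $\partial$ and under multiplication by $y$. Moreover $\dim\mathcal W/\mathcal W_0\le2\ell$ and $\mu(\mathcal W\,\mathcal W_0)\subset\eta_N\FF$.

Write $(f,g)=\mu(fg)$. Let $\Pi$ be the orthogonal projection on the space $\mathcal P$ of polynomials of degree less than $N$, and put $\mathcal V_0=\Pi\mathcal W_0$ and $\mathcal V=\Pi\mathcal W$. Define operators $T$ and $\nabla$ on $\mathcal P$ by
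$$
(f,Tg)=\omega(f,g),\qquad\nabla f=\partial f+\tfrac12\Pi(y^2f).
$$
Then $\Omega_N=Z_N\det T$. By~\eqref{eq:rules} we have $\partial(f,g)=(\nabla f,g)+(f,\nabla g)$ on $\mathcal P$, and $\omega(f,g)=\mu(Ufg)-2\mu(f'g)$.

\begin{lemma}\label{lem:nonor}
\emph{(1)} We have $\nabla\mathcal V\subset\mathcal V$.
\emph{(2)} The commutator $[\nabla,T]$ is a finite sum of operators $g\mapsto v_1(v_2,g)/\eta_N$ with $v_1,v_2\in\mathcal V$.
\emph{(3)} The space $\mathcal V_0\cap T\mathcal V_0$ has finite codimension in $\mathcal V$.
\end{lemma}

\begin{proof}
(1) Let $v=\Pi w$ with $w\in\mathcal W$. Differentiating $\mu(y^iv)=\mu(y^iw)$ for $i<N$ gives $\partial v+\Pi y^2v=\Pi(\partial w+y^2w)\in\mathcal V$. Also $\Pi y^2(w-v)$ is an $\FF$-combination of $P_{N-1}$ and $P_{N-2}$, so $\Pi y^2v\in\mathcal V$.

(2) Since $\omega(y^2f,g)+\omega(f,y^2g)=2\mu(y^2(fg'-f'g))$, differentiating $(f,Tg)=\omega(f,g)$ gives
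$$
2(f,[\nabla,T]g)=\omega\big((1-\Pi)y^2f,g\big)+\omega\big(f,(1-\Pi)y^2g\big).
$$
For $f,g\in\mathcal P$ we have $(1-\Pi)y^2g=\sum_{j=0,1}P_{N+j}\,(\Pi y^2P_{N+j},g)/\eta_{N+j}$, and $\omega(f,P_{N+j})=(f,\Pi UP_{N+j})$ for $j=0,1$. Finally $UP_{N+j}\in\mathcal W$.

(3) For $j>\ell$ let $g=\phi P_{N-j}\in\mathcal V_0$. For $i\ge1$,
$$
(P_{N-i},Tg)=\mu(\phi UP_{N-i}P_{N-j})-2\mu(\phi P_{N-i}'P_{N-j}).
$$
By comparing degrees, this is zero for $i>j+k$ and nonzero for $i=j+k$. It always lies in $\eta_N\FF$, because $\mu(P_a'P_b)$ is $0$ for $b\ge a$ and is $\mu(UP_aP_b)$ for $b<a$. So $Tg$ is an $\FF$-combination of $P_{N-1},\dots,P_{N-j-k}$ whose last coefficient is nonzero. These vectors span a subspace of codimension at most $k+\ell$ in $\mathcal V_0$.
\end{proof}

\begin{proof}[Proof of \emph{(i)$\Rightarrow$(iii)} in case \emph{(b)}]
For $v_1,v_2\in\mathcal V$ let $K(v_1,v_2)=(v_1,T^{-1}v_2)/\eta_N$, and let $\mathcal A$ be the $\FF$-algebra generated by these quantities. The form $K$ is skew-symmetric, and $K(v,Tg)=(v,g)/\eta_N\in\FF$ for $g\in\mathcal V_0$. By~(3), $\mathcal A$ is finitely generated. By (1) and (2) it is stable under $\partial$, since
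$$
\partial K(v_1,v_2)=K(\nabla v_1,v_2)+K(v_1,\nabla v_2)-a_2K(v_1,v_2)-\big(v_1,T^{-1}[\nabla,T]T^{-1}v_2\big)/\eta_N .
$$
By (2) it contains $\partial\log\det T=\tr(T^{-1}[\nabla,T])$. By \eqref{eq:wick} and~\eqref{eq:MW} it therefore contains $\widetilde M(-t,-p,-N)$.

The successive derivatives of this element are polynomials in finitely many generators, so they satisfy a nontrivial algebraic relation over $\FF$. The relation holds for all large even $u=N$, hence identically in $u$. Thus $\widetilde M$ is D-algebraic.
\end{proof}

\section{Degree sets that are not eventually periodic}\label{sec:converse}

We rely on the following theorem of Duffin and Schaeffer~\cite{DS} (see also~\cite{BEL}): \emph{a power series whose coefficients take finitely many values, and which is bounded in some sector of the open unit disc, is a rational function.} The link with differential equations is that, for factorially growing sequences, a convolution is dominated by its extreme terms, as in~\cite{Ben}.

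\begin{lemma}\label{lem:borel}
Let $\gamma_n=w(1)\cdots w(n)$, where $w(n)=2n-1$ or $w(n)=n^{m-1}$ with $m\geq2$. Let $(\varphi_n)$ be a complex sequence of at most polynomial growth, and put $\varphi(z)=\sum\varphi_nz^n$. If $f=\sum\gamma_n\varphi_nt^n$ is D-algebraic, then there is a finite subset of the unit circle such that $\varphi$ and $\varphi'$ are bounded in every sector whose closed arc avoids it.
\end{lemma}

\begin{proof}
Take $E$ and $\alpha_{ij}$ as in~\eqref{eq:lin}. Fix a large $K$, and write $f=f_K+g$ with $\deg f_K<K$ and $g=O(t^K)$. Since $w$ is increasing,
$$
\gamma_{n_1}\cdots\gamma_{n_k}\le\gamma_K^{k-1}\gamma_{n-(k-1)K}\qquad\text{whenever } n_i\ge K\text{ and }\textstyle\sum n_i=n.
$$
Expand $E$ at $f_K$. By this bound, each term of degree at least $2$ in $g$ has $n$-th coefficient $O(\gamma_nn^{c-K})$, for an exponent $c$ independent of $K$. The same is true of $t^iD^jg$ for $i\ge K$. As $E_j(f_K)=E_j(f)+O(t^K)$, we obtain
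$$
\sum_{i<K}\sum_{j\le s}\alpha_{ij}\,(n-i)^j\frac{\gamma_{n-i}}{\gamma_n}\,\varphi_{n-i}=O(n^{c-K}).
$$
The factor $(n-i)^j\gamma_{n-i}/\gamma_n$ is a rational function of $n$ of degree $j-i\deg w$. Let $\nu$ be the largest such degree with $\alpha_{ij}\neq0$. It is attained by finitely many pairs $(i,j)$, with distinct values of $i$. Choose $K$ larger than all these $i$ and than $c-\nu+3$.

Divide by $(n+1)^\nu$ and expand in powers of $1/(n+1)$. Let $\mathcal I\varphi(z)=\int_0^1\varphi(\xi z)\,d\xi$, an operator that divides the $n$-th coefficient by $n+1$. We obtain polynomials $\kappa_0\ne0,\kappa_1,\dots,\kappa_J$ and a series $\psi$ with coefficients $O(n^{-3})$ such that
\begin{equation}\label{eq:boot}
\kappa_0\varphi=\sum_{l=1}^J\mathcal I^l(\kappa_l\varphi)+\psi .
\end{equation}
Both $\psi$ and $\psi'$ are bounded in the disc.

Consider a sector whose closed arc contains no zero of $\kappa_0$. In it we have $\varphi=O((1-|z|)^{-\beta})$ for some $\beta\in\mathbb N+\frac12$. The operator $\mathcal I$ lowers such an exponent by $1$ if $\beta>1$, and gives a bounded function if $\beta<1$. Iterating~\eqref{eq:boot} shows that $\varphi$ is bounded in the sector. Since $z(\mathcal I\chi)'=\chi-\mathcal I\chi$ for any $\chi$, differentiating~\eqref{eq:boot} shows that $\varphi'$ is bounded too.
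\end{proof}

\begin{proof}[Proof of \emph{(iii)$\Rightarrow$(i)}]
D-algebraicity survives any specialization of the weights. Indeed, we may clear denominators and specialize one variable at a time, after dividing the equation by the largest possible power of the factor that vanishes. Put
$$
W(z)=\sum_{k\in\Delta}\frac{z^k}k,\qquad e^{xW(z)}=\sum_kh_kz^k,\qquad a(z)=e^{W(z)},\qquad b(z)=e^{W(-z)}.
$$
For $x=1,2$ we have $0\le h_k\le k+1$. We first show that $a$ and $a'$ are bounded in some sector.

In case (c), set $x$ and all the $u_a$ to $1$. Only one-row partitions survive in~\eqref{eq:tau}, so $\tau=\sum n!^{m-1}h_nt^n$. This series is D-algebraic because $D\tau=H\tau$, and Lemma~\ref{lem:borel} gives the claim.

In case (a) use~\eqref{eq:wick} with $N=1$, and in case (b) use~\eqref{eq:MW} with $N=2$, where $\Omega_2=\mu(1)^2$. In both cases $\mu(1)/\sqrt t=\sum(2n-1)!!\,h_{2n}t^n$ is D-algebraic for $x=1$ and $x=2$. By Lemma~\ref{lem:borel}, $a+b$ and $a^2+b^2$ are bounded with their derivatives in some sector. The same then holds for $(a-b)^2$, which therefore extends continuously to the arc. If $a=b$, the claim follows. Otherwise $(a-b)^2$ cannot vanish on the whole arc, by the reflection principle. In a smaller sector $|a-b|$ is then bounded below near the arc, so $(a-b)'$ is bounded, and the claim follows again.

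In all cases $a$ extends continuously to an arc, on which it cannot vanish identically. Hence $za'/a=\sum_{k\in\Delta}z^k$ is bounded in a smaller sector. By the theorem of Duffin and Schaeffer this series is rational. A sequence of zeros and ones that satisfies a linear recurrence with constant coefficients is eventually periodic. This completes the proof of Theorem~\ref{thm:iff}.
\end{proof}

The hypothesis $m\ge2$ in case (c) is necessary. For $m=1$ the series is $u_1x\sum_{k\in\Delta}t^k$, and by Jacobi's differential equation for theta functions it is D-algebraic when $\Delta$ is the set of squares.

\section{Discussion and comparison with other approaches}\label{sec:discussion}

\noindent{\bf Integrable hierarchies.}
The formulas of \cite{GJ,CC,KZ} come from the first KP equation, and those of \cite{BCD} from the BKP hierarchy. In each case, derivatives in the $p_k$ are eliminated in a way specific to the model. Bonzom~\cite{Bon} uses higher KP equations to reach bipartite maps with degrees bounded by $d$. His system has only $d-1$ unknowns, and is produced by an elimination algorithm. Bousquet-M\'elou, Carrance and Louf~\cite{BCL} obtain a partial differential equation for bipartite maps with vertex degrees $2$ and $3$. Theorem~\ref{thm:two} gives an ordinary one for any finite sets of degrees.

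Louf~\cite{Louf} uses the Toda hierarchy and shifts of the vertex weight. His formula with prescribed degrees is restricted to bipartite maps, and he notes that he has no analogue for constellations with $m\ge3$. Theorem~\ref{thm:prescribed} uses the same device for general maps, with the second Toda flow in place of the first. Theorem~\ref{thm:two} controls the face degrees of all constellations, for any finite set of degrees.

\medskip
\noindent{\bf Orthogonal polynomials and isomonodromy.}
The identities in Section~\ref{sec:main} belong to the classical theory of the Toda lattice and its string equations~\cite{BIZ}. The series $A,B,C$ are essentially the entries of the matrix resolvent of~\cite{DY}. The point here is that they satisfy a closed system in $t$ alone, which can be reduced modulo a polynomial in $z$. It is known that matrix integrals with rational $V'$ are isomonodromic tau functions~\cite{BEH}, which makes the existence of differential equations in case (a) natural. Fusy and Guitter~\cite{FG} derived differential equations for maps of bounded degrees and unfixed genus. The pole cancellations in Proposition~\ref{prop:matrix} follow Borodin's discrete Riemann--Hilbert method~\cite{Bor}. Section~\ref{sec:nonor} is modelled on Widom's finite rank comparison of the symplectic and unitary ensembles~\cite{Wid}. We know of no earlier result in the direction (iii)$\Rightarrow$(i).

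\medskip
\noindent{\bf What remains open.}
For non-oriented maps we prove that a recurrence exists, but we do not write it down. In cases (a) and (b) the converse uses two values of the face weight, so it does not cover maps counted by edges only. We prove no converse to Theorem~\ref{thm:two} for general $q$. Finally, none of our proofs is bijective. The three relations of Theorem~\ref{thm:prescribed} involve only maps with marked vertices and loops, and they may be a good place to look for bijections.

\begin{thebibliography}{99}
\bibitem{Ben} E.~A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} 9 (1975).
\bibitem{BEH} M.~Bertola, B.~Eynard, J.~Harnad, Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions, \emph{Comm. Math. Phys.} 263 (2006).
\bibitem{BIZ} D.~Bessis, C.~Itzykson, J.-B. Zuber, Quantum field theory techniques in graphical enumeration, \emph{Adv. Appl. Math.} 1 (1980).
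\bibitem{Bon} V.~Bonzom, Differential equations for bipartite maps with bounded face degrees, arXiv:2608.10772.
\bibitem{BCD} V.~Bonzom, G.~Chapuy, M.~Do\l\k{e}ga, Enumeration of non-oriented maps via integrability, arXiv:2110.12834.
\bibitem{Bor} A.~Borodin, Discrete gap probabilities and discrete Painlev\'e equations, \emph{Duke Math. J.} 117 (2003).
\bibitem{BEL} P.~Borwein, T.~Erd\'elyi, F.~Littmann, Polynomials with coefficients from a finite set, \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem{BCL} M.~Bousquet-M\'elou, A.~Carrance, B.~Louf, The Ising model on cubic maps: arbitrary genus, arXiv:2504.00768.
\bibitem{dB} N.~G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} 19 (1955).
\bibitem{CC} S.~R. Carrell, G.~Chapuy, Simple recurrence formulas to count maps on orientable surfaces, \emph{J. Combin. Theory Ser. A} 133 (2015), arXiv:1402.6300.
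\bibitem{DY} B.~Dubrovin, D.~Yang, Generating series for GUE correlators, \emph{Lett. Math. Phys.} 107 (2017).
\bibitem{DS} R.~J. Duffin, A.~C. Schaeffer, Power series with bounded coefficients, \emph{Amer. J. Math.} 67 (1945).
\bibitem{FG} \'E.~Fusy, E.~Guitter, Maps of unfixed genus and blossoming trees, arXiv:2003.00885.
\bibitem{GJ} I.~P. Goulden, D.~M. Jackson, The KP hierarchy, branched covers, and triangulations, \emph{Adv. Math.} 219 (2008).
\bibitem{Hur} A.~Hurwitz, Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1889).
\bibitem{Joh} J.~Johnson, K\"ahler differentials and differential algebra, \emph{Ann. of Math.} 89 (1969).
\bibitem{KZ} M.~Kazarian, P.~Zograf, Virasoro constraints and topological recursion for Grothendieck's dessin counting, \emph{Lett. Math. Phys.} 105 (2015).
\bibitem{LZ} S.~K. Lando, A.~K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.
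\bibitem{Louf} B.~Louf, Simple formulas for constellations and bipartite maps with prescribed degrees, arXiv:1904.05371.
\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MW} M.~Mulase, A.~Waldron, Duality of orthogonal and symplectic matrix integrals and quaternionic Feynman graphs, \emph{Comm. Math. Phys.} 240 (2003), arXiv:math-ph/0206011.
\bibitem{Wid} H.~Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, \emph{J. Stat. Phys.} 94 (1999).
\end{thebibliography}

\end{document}
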